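\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{Induced $5$-cycles and iterated blow-ups:\\
a proof from a single flag algebra inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balogh, Hu, Lidick\'y and Pfender determined, for large $n$, the largest number
$C(n)$ of induced $5$-cycles in an $n$-vertex graph, and found the unique
extremal graph when $n$ is a power of $5$. Their proof uses two flag algebra
computations, four quadratic programs solved by computer, and a grid search.
We derive both results from just one of their flag algebra inequalities and do
everything else by hand. One ingredient is an elementary proof that
$C(n)\le n^5/2500$ for every $n$.

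We do not reprove the remaining inequality. The proof is therefore a partial
simplification: it is neither computer-free nor independent of the original.
\end{abstract}

\section{Introduction}

A conjecture of Pippenger and Golumbic~\cite{PG} from 1975 states that for
$k\ge5$ the induced density of the $k$-cycle is asymptotically at most
$k!/(k^k-k)$. Balogh, Hu, Lidick\'y and Pfender~\cite{BHLP} proved the case
$k=5$. Lidick\'y, Mattes and Pfender~\cite{LMP} later found the extremal graphs
of every order, again with flag algebras. For general $k$, Kr\'al', Norin and
Volec~\cite{KNV} showed that there are at most $2n^k/k^k$ induced $k$-cycles,
improving on Hefetz and Tyomkyn~\cite{HT}.

We call an induced $5$-cycle a \emph{pentagon}. Let $C(G)$ be the number of
pentagons in $G$, and let $C(n)$ be its maximum over $n$-vertex graphs. Graphs
attaining the maximum are \emph{extremal}. A \emph{blow-up of $C_5$} has five
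parts, indexed modulo $5$, with all edges between consecutive parts, no edges
between other pairs of parts, and arbitrary graphs inside the parts. Let
$C_5^{0\times}$ be a single vertex, and let $C_5^{k\times}$ be the blow-up in
which every part induces $C_5^{(k-1)\times}$. The main results of~\cite{BHLP}
are the following.

\begin{theorem}\label{thm:power}
For every $k\ge1$, the only extremal graph on $5^k$ vertices is
$C_5^{k\times}$.
\end{theorem}

\begin{theorem}\label{thm:large}
There is an $n_0$ such that every extremal graph on $n\ge n_0$ vertices is a
blow-up of $C_5$ whose part sizes $a,b,c,d,e$ differ by at most one. For these
sizes,
\[
C(n)=abcde+C(a)+C(b)+C(c)+C(d)+C(e).
\]
\end{theorem}

Our aim was to prove these theorems without any lemma of~\cite{BHLP}, and we
fall short of it. We use one computer-assisted inequality from that paper,
stated as Proposition~\ref{prop:flag}, and it carries a substantial part of the
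difficulty. All the other computer steps of~\cite{BHLP} are removed. The
following bound uses no outside input at all.

\begin{proposition}\label{prop:hand}
For every $n$, we have $C(n)\le n^5/2500$.
\end{proposition}

For comparison, \cite{KNV} gives $n^5/1562.5$, and the true value is
$(1+o(1))n^5/3120$.

Section~\ref{sec:method} describes the method and states the quoted inequality.
Theorem~\ref{thm:large} is proved in Section~\ref{sec:large}, and
Theorem~\ref{thm:power} in Section~\ref{sec:power}.

\section{Method and the Flag Algebra Input}\label{sec:method}

Let $N_{22111}$ be the number of $7$-vertex sets inducing a blow-up of $C_5$
with part sizes $2,2,1,1,1$ in some order. Define $N_{31111}$ in the same way.
The next statement is the second inequality of Proposition~3 in the arXiv
version of~\cite{BHLP}. It is proved there by a computation on $7$ vertices in
Razborov's flag algebras~\cite{Raz}.

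\begin{proposition}[\cite{BHLP}]\label{prop:flag}
Every extremal graph on sufficiently many vertices satisfies
\[
4N_{22111}-11.94\,N_{31111}>0.003214\binom n7 .
\]
\end{proposition}

As in~\cite{BHLP}, we use this to find a pentagon whose five classes of twins
nearly form a blow-up. From there the proof differs in three ways.

First, \cite{BHLP} needs a second computation, which bounds the pentagon
density by $0.03846157$. We start from the much weaker
Proposition~\ref{prop:hand} and improve it using the five classes themselves.
Second, the quadratic programs are replaced by one convex function of one
variable. Third, we classify all vertices at once by a short probability
estimate. This replaces the grid search, and it means that pairs have to be
corrected only once.

The weighting in the proof of Proposition~\ref{prop:hand} follows~\cite{PG}
and~\cite{KNV}. What we add is the order in which vertices are chosen and the
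averaging over a graph and its complement. The twin classes, funky pairs,
cloning and flipping arguments, and the substitution in
Section~\ref{sec:power}, are ideas of~\cite{BHLP}.

\medskip
Given disjoint sets $X_1,\dots,X_5$, we say that class $i$ \emph{prescribes}
adjacency to $X_{i\pm1}$ and non-adjacency to $X_{i\pm2}$. A pair of vertices
from different classes is \emph{funky} if it violates this prescription. We use
two observations repeatedly.
\begin{itemize}
\item[(O1)] For $i\ne k$, the prescriptions of $i$ and $k$ are opposite on two
of the other three classes.
\item[(O2)] Let $Q\subseteq\bigcup X_i$ contain no funky pair and induce $P_4$,
$C_5$, $P_5$ or the complement of $P_5$. Then $Q$ lies in one class or meets
every class at most once.
\end{itemize}
Observation (O2) holds because these four graphs are prime: every proper subset
with at least two vertices has both a neighbor and a non-neighbor of some
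outside vertex.

\section{Proof of Theorem~\ref{thm:large}}\label{sec:large}

We begin with the elementary upper bound.

\begin{proof}[Proof of Proposition~\ref{prop:hand}]
A pentagon $Z$ has ten listings $z_1z_2z_3z_4z_5$ in cyclic order. For each
listing put
\begin{align*}
A&=\{v: v\not\sim z_1,\ v\not\sim z_2\},\\
B&=\{v: v\not\sim z_1,\ v\sim z_2,\ v\sim z_4\},\\
D&=\{v: v\sim z_1,\ v\not\sim z_2,\ v\not\sim z_3,\ v\sim z_4\},
\end{align*}
and give it weight $1/(|A||B||D|)$. Given $z_1$ and $z_2$, this weight is the
probability of obtaining the listing by choosing $z_4\in A$, then $z_3\in B$,
then $z_5\in D$ uniformly at random. So the listings that start with a given
ordered pair have total weight at most $1$.

Since $C_5$ is self-complementary, interchanging $\sim$ and $\not\sim$ gives
ten more weighted listings of $Z$. These start with non-adjacent pairs. Hence
all listings of all pentagons have total weight at most $n^2$.

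The twenty listings of $Z$ define sixty sets. The number of them containing a
vertex $v$ depends only on the graph induced by $N(v)\cap Z$:
\[
\begin{array}{l|cccccccc}
N(v)\cap Z&\emptyset&K_1&K_2&2K_1&P_3&K_2+K_1&P_4&C_5\\\hline
A\text{, first ten listings}&10&6&4&2&2&0&0&0\\
B\text{, first ten listings}&0&0&0&2&2&2&2&0\\
D\text{, first ten listings}&0&0&0&2&2&0&0&0\\
\text{other ten listings}&0&2&2&6&6&4&6&10\\\hline
\text{total}&10&8&6&12&12&6&8&10
\end{array}
\]
The fourth row is the sum of the first three read backwards, by
complementation. The sixty sets therefore have average size at most
$12n/60=n/5$. By the AM--GM inequality, the listings of $Z$ have total weight
at least $20(5/n)^3$. Thus $2500\,C(G)/n^3\le n^2$.
\end{proof}

Averaging over subgraphs shows that $C(n)/\binom n5$ is non-increasing. We may
therefore write
\[
C(n)=(\rho+o(1))\frac{n^5}{3120},\qquad 1\le\rho\le1.248 .
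\]
The lower bound holds because $C_5^{k\times}$ has $(n^5-n)/3120$ pentagons for
$n=5^k$. The upper bound is Proposition~\ref{prop:hand}.

\begin{lemma}\label{lem:count}
Let $G$ have $n$ vertices, and let $c(v)$ count the pentagons containing $v$.
\begin{itemize}
\item[(a)] Any two vertices lie in at most $n^3/27$ pentagons.
\item[(b)] If $G$ and its complement have maximum degree at most $\Delta$, then
any three vertices lie in at most $\Delta^2/4$ pentagons.
\item[(c)] At most $|X|^4/256$ pentagons consist of a given vertex $v$ and four
vertices of a given set $X$.
\item[(d)] If $G$ is extremal, then $c(v)=(5+o(1))C(n)/n$ for every $v$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By complementation we may assume that the two vertices are adjacent. The
other three come from three disjoint sets: the vertices adjacent to the first
only, to the second only, and to neither.

(b) By complementation we may assume that the three vertices are $z_1,z_2,z_4$
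in cyclic order. Then $z_3$ and $z_5$ come from two disjoint subsets of
$N(z_4)$.

(c) Let $A$ and $B$ be the neighbors and non-neighbors of $v$ in
$X\setminus\{v\}$. For a pair in $B$, let $s$ be the number of vertices of $A$
adjacent to exactly one of its members. The pair is the edge opposite $v$ in at
most $s^2/4\le|A|s/4$ of the pentagons being counted. The sum of $s$ over all
pairs is at most $|A||B|^2/4$. So the count is at most
$|A|^2|B|^2/16\le|X|^4/256$.

(d) Replacing $v$ by a copy of $u$ increases $C(G)$ by at least
$c(u)-c(v)-n^3$. Hence any two values of $c$ differ by at most $n^3$, and their
average is $5C(n)/n$.
\end{proof}

From now on $G$ is extremal and $n$ is large. For a pentagon
$Z=z_1z_2z_3z_4z_5$, let $X_i$ be the set of vertices adjacent to $z_{i\pm1}$
and not to $z_{i\pm2}$. These sets are disjoint by (O1). Among the pairs of
vertices outside $Z$, let $s(Z)$ count those that lie in two different classes
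and are not funky, and let $t(Z)$ count those that lie in one class.

A set counted by $N_{22111}$ contains exactly four pentagons, and one counted
by $N_{31111}$ contains exactly three. Thus $\sum_Zs(Z)=4N_{22111}$ and
$\sum_Zt(Z)=3N_{31111}$. By Proposition~\ref{prop:flag} we can fix $Z$ with
\[
s(Z)-3.98\,t(Z)>0.003214\binom n7\Big/C(n).
\]
Let $X_0$ consist of the vertices in no class, let $fn^2$ be the number of
funky pairs, and put
\[
x_i=\frac{|X_i|}n,\qquad T=x_1+\dots+x_5=1-x_0,\qquad
W=\sum_{i=1}^5\Bigl(x_i-\frac T5\Bigr)^2 .
\]
Then $s(Z)-3.98\,t(Z)=(0.002\,T^2-2.49\,W-f)n^2+O(n)$. Since
$500\cdot0.003214\cdot3120/5040>0.9948$, we obtain
\begin{equation}\label{eq:form}
T^2-1245\,W-500f>0.9948/\rho .
\end{equation}
This is our only use of Proposition~\ref{prop:flag}.

\begin{claim}\label{cl:sizes}
We have $x_0<0.003$, $f<0.00002$, and $0.197<x_i<0.202$ for $1\le i\le5$.
\end{claim}

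\begin{proof}
The five numbers $x_i-T/5$ sum to zero, so each has absolute value at most
$\sqrt{4W/5}$. From \eqref{eq:form} and $\rho\le1.248$ we get $T>0.892$ and
$W<0.000163$. Hence $x_i<0.212$ and $\sum_{i=1}^5x_i^5<0.00202$.

Count the pentagons of $G$ in units of $n^5/3120$. By (O2), each is of one of
four kinds.
\begin{itemize}
\item Those meeting $X_0$ contribute at most $5x_0\rho+o(1)$, by
Lemma~\ref{lem:count}(d).
\item Those inside one class contribute at most $0.00202\rho+o(1)$.
\item Those with one vertex in each class contribute at most
$3120(T/5)^5=0.9984\,T^5$.
\item Those containing a funky pair contribute at most $3120f/27\le116f$, by
Lemma~\ref{lem:count}(a).
\end{itemize}
Therefore
\[
\rho\,(5T-4.0021)\le0.9984\,T^5+116f .
\]
Multiplying by \eqref{eq:form} eliminates $\rho$ and gives
\begin{equation}\label{eq:h}
0.9984\,T^5(1245\,W+500f)-116f<h(T),
\end{equation}
where $h(T)=0.9984\,T^7-0.9948\,(5T-4.0021)$.

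The left side of \eqref{eq:h} is non-negative because $T>0.892$. The function
$h$ is convex, and
\[
h(0.892)<-0.006,\qquad h(0.997)<-0.0001,\qquad h(1)<0.0057 .
\]
It follows that $T>0.997$ and $h(T)<0.0057$. Now \eqref{eq:h} yields
$1224\,W+375f<0.0057$. So $f<0.00002$ and $\sqrt{4W/5}<0.002$, which proves the
claim.
\end{proof}

For a vertex $v$ and $j\ne i$, let $m_{ij}(v)$ be the proportion of vertices of
$X_j$ whose adjacency to $v$ violates the prescription of class $i$. Put
$\delta_i(v)=\sum_{j\ne i}m_{ij}(v)$.

\begin{claim}\label{cl:vertex}
Every vertex $v$ of $G$ has an index $i$ with $\delta_i(v)<0.113$.
\end{claim}

\begin{proof}
Choose one vertex from each class, uniformly and independently. The probability
that $v$ obeys the prescription of class $i$ on these vertices is
$g_i=\prod_{j\ne i}(1-m_{ij}(v))$. The five events are disjoint by (O1). Put
\[
g=g_1+\dots+g_5,\qquad \Pi=\max_i\prod_{j\ne i}x_j>0.197^4>0.0015,
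\]
where $i$ and $j$ range over $1,\dots,5$.

The other four vertices of a pentagon through $v$ induce $P_4$. By (O2), they
meet $X_0$, contain a funky pair, lie in one class, or lie in four different
classes with no funky pair. In the last case $v$ obeys the prescription of the
missing class. Parts (a), (b) and (c) of Lemma~\ref{lem:count} handle the first
three cases, so
\[
\frac{c(v)}{n^4}\le\frac{x_0}{27}+\frac f4+\frac{5\cdot0.202^4}{256}+g\,\Pi .
\]
On the other hand, we could replace $v$ by a vertex that obeys exactly the
prescription of a class attaining $\Pi$. Since $G$ is extremal, this gives
$c(v)/n^4\ge\Pi-0.202^2f-o(1)$. By Claim~\ref{cl:sizes}, the two bounds imply
$(1-g)\Pi<0.00015$, and so $1-g<0.1$.

If $v$ violates the prescription of class $i$ on exactly one chosen vertex,
then by (O1) it obeys none of the five prescriptions. This event has
probability at least $g_i\delta_i(v)$. Also $\delta_i(v)\ge1-g_i$ by the union
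bound. Hence
\[
g_i(1-g_i)\le g_i\delta_i(v)\le1-g<0.1\qquad\text{for every }i .
\]
The largest $g_i$ exceeds $0.18$, so this inequality forces it to exceed
$0.887$. For that index, $\delta_i(v)<0.1/0.887<0.113$.
\end{proof}

Put each vertex of $G$ into a set $V_i$, where $i$ is an index given by
Claim~\ref{cl:vertex}.

\begin{claim}\label{cl:blowup}
The graph $G$ is a blow-up of $C_5$ with parts $V_1,\dots,V_5$, and
$0.196n<|V_i|<0.216n$ for each $i$.
\end{claim}

\begin{proof}
Suppose that a vertex moves from $X_k$ to $V_i$, where $k\ne0,i$. By (O1), it
was in more than $(2-0.113)\cdot0.197n>0.37n$ funky pairs. So at most
$2fn/0.37<0.00011n$ vertices move in this way, and the bounds on $|V_i|$
follow. Together with $X_0$, these vertices form a set $R$ with $|R|<0.00311n$.

For the rest of the proof, funky pairs are taken with respect to
$V_1,\dots,V_5$. Every vertex is in at most $0.113\cdot0.202n+|R|<0.026n$ of
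them. Their total number is at most $fn^2+0.026n|R|<0.00011n^2$. Any three
parts contain at most $0.608n$ vertices in total, so all degrees in $G$ and its
complement are at most $0.634n$. By Lemma~\ref{lem:count}(b), any three
vertices lie in at most $0.1005n^2$ pentagons.

Suppose that $uv$ is funky, and let $G'$ be obtained by reversing the adjacency
of $u$ and $v$. Every pentagon of $G$ through $u$ and $v$ contains a second
funky pair. Otherwise its vertices would induce $P_5$ or its complement in
$G'$ with no funky pair. By (O2) they would then lie in five different parts
and induce $C_5$ in $G'$, which is impossible. The second funky pair either
meets $\{u,v\}$ or avoids it, so the number of pentagons lost is at most
\[
(2\cdot0.026\cdot0.1005+0.00011)\,n^3<0.0054\,n^3 .
\]

To count the pentagons gained, take one vertex from each of the three parts
containing neither $u$ nor $v$. Exclude the at most $0.052n$ vertices that form
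a funky pair with $u$ or $v$, and then exclude the triples containing a funky
pair. Each remaining triple forms a pentagon of $G'$ with $u$ and $v$. Their
number is at least
\[
\bigl(0.196^2(0.196-0.052)-0.216\cdot0.00011\bigr)n^3>0.0055\,n^3 .
\]
Thus $C(G')>C(G)$, a contradiction.
\end{proof}

Write $y_i=|V_i|$. By (O2), every pentagon of $G$ lies in one part or meets all
five. So every part induces an extremal graph, and
\[
C(n)=y_1y_2y_3y_4y_5+C(y_1)+\dots+C(y_5).
\]

\begin{claim}\label{cl:balance}
The sizes $y_1,\dots,y_5$ differ by at most one.
\end{claim}

\begin{proof}
Suppose that $r=y_i-y_j\ge2$, and let $d(m)=C(m)/\binom m5$. In an extremal
graph on $m$ vertices, the average vertex lies in $d(m)\binom{m-1}4$ pentagons.
Delete a vertex of $V_i$ lying in the fewest pentagons of $G[V_i]$, and
duplicate a vertex of $V_j$ lying in the most pentagons of $G[V_j]$.

Since $d(y_i)\le d(y_j)\le1$, the number of pentagons inside parts drops by at
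most
\[
\binom{y_i-1}4-\binom{y_j-1}4\le\frac{r\,y_i^3}6<0.0017\,rn^3 .
\]
The number of pentagons meeting all five parts grows by at least
$(r-1)(0.196n)^3>0.0037\,rn^3$. This contradicts the extremality of $G$.
\end{proof}

Theorem~\ref{thm:large} follows from Claims~\ref{cl:blowup}
and~\ref{cl:balance}.

\section{Proof of Theorem~\ref{thm:power}}\label{sec:power}

We use induction on $k$, the case $k=0$ being trivial. Let $G$ be extremal on
$5^k$ vertices, where $k\ge1$. Fix $m\ge n_0$ and an extremal graph $H$ on $m$
vertices. Form $G^*$ by substituting a copy of $H$ for every vertex of $G$.
Since $C_5$ is prime,
\[
C(G^*)=m^5C(G)+5^kC(m).
\]
Applying Theorem~\ref{thm:large} $k$ times gives
\[
C(5^km)=m^5C(C_5^{k\times})+5^kC(m).
\]
As $C(G)\ge C(C_5^{k\times})$, the graph $G^*$ is extremal. It is therefore a
blow-up of $C_5$ with parts of size $5^{k-1}m$.

By (O1), for two vertices of $G^*$ in different parts there are at least $2m$
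vertices adjacent to exactly one of them. For two vertices in the same copy of
$H$ there are at most $m$. So each copy of $H$ lies in one part, and $G$ is
itself a blow-up of $C_5$ with parts of size $5^{k-1}$. Each of these parts
induces an extremal graph, which is $C_5^{(k-1)\times}$ by induction. Hence
$G\cong C_5^{k\times}$. \qed

\end{document}
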